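\documentclass[preprint,showkeys,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\PPT}{\mathrm{PPT}}
\newcommand{\NS}{\mathrm{NS}}

\begin{document}

\title{Geometry of Gaussian quantum states at finite energy:\\
spectra and separability probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider mixed Gaussian states of $N$ bosonic modes with mean energy at most $E$, distributed according to the Hilbert-Schmidt or the Bures measure. The joint distribution of the symplectic eigenvalues is given for all $N$ and $E$. For the Hilbert-Schmidt measure it converges as $E\to\infty$, but not to the distribution of Link and Strunz. For the Bures measure exactly $\lfloor N/3\rfloor$ eigenvalues grow in proportion to $E$. Our main result is the exact rate of decay, including logarithmic factors, of the probability that a state of $m+n$ modes is separable, for all $m\le n$. This probability is asymptotic to $cE^{-mn}$ for the Hilbert-Schmidt measure. For the Bures measure the exponent is an explicit integer within $1/3$ of $m(2n-1)/3$. For two modes both constants are found in closed form. The Bures probability then vanishes like $1/\ln E$, although earlier numerical work had suggested that almost all states are separable.
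\end{abstract}

\keywords{Gaussian state, Hilbert-Schmidt metric, Bures metric, energy constraint, separability probability}

\maketitle

\section{Introduction}

A metric on a set of quantum states defines a volume, and with it a notion of a typical state. One can then ask how mixed a typical state is and how likely it is to be entangled. For finite dimensional systems the second question goes back to \cite{ZHSL}. For Gaussian states of continuous variable systems both questions meet an obstacle: squeezing is unbounded, so the total volume is infinite. The usual remedy is a bound on the energy, which has been worked out for pure states in \cite{Serafini,Lupo}.

For mixed Gaussian states, Link and Strunz \cite{LS} derived the Hilbert-Schmidt volume element. By dropping the infinite volume of the symplectic group they obtained a normalizable distribution of symplectic eigenvalues, and they evaluated the mean purity and entropy numerically for a few modes. For the Bures measure they treated one mode, found that the same prescription gives infinitely mixed states, and left the multi mode case open. They also proposed to determine separability probabilities under an energy constraint.

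The results on this last problem that we know of concern two modes. Slater \cite{Slater} concluded from numerical data that essentially all two mode states are separable for the Bures and Fisher-Rao measures. Felice, H\`a Quang and Mancini \cite{Felice} evaluated regularized Fisher-Rao volumes. The closest work is that of Sohr, Link, Luoma and Strunz \cite{Sohr}, who reduced the two mode problem at fixed purity and energy to a low dimensional integral, which they computed numerically. For more modes there are numerical estimates in an ensemble that is not derived from a metric on states \cite{LNS}.

In this article these problems are treated analytically for any number of modes. Section \ref{sec:states} fixes the notation. In section \ref{sec:HS} the volume element of \cite{LS} is combined with a group integral of Lueck, Sommers and Zirnbauer \cite{LSZ}. This gives the distribution of symplectic eigenvalues at every energy, from which we obtain purity and entropy. Section \ref{sec:Bures} deals with the multi mode Bures measure and answers the question left open in \cite{LS}. Section \ref{sec:sep} contains the main result, the asymptotic separability probability for every bipartition. Section \ref{sec:sum} summarizes the results, and the proofs are given in the appendices.

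\section{Gaussian quantum states}\label{sec:states}

A centered Gaussian state of $N$ modes is specified by a real symmetric $2N\times2N$ covariance matrix $\Sigma$ with $\Sigma+\ii J\ge0$, where $J$ is the symplectic form \cite{Weedbrook}. The vacuum has $\Sigma=1$. Every such matrix has a Williamson decomposition
\begin{equation}
\Sigma=S^TDS,\qquad D=\diag(\nu_1,\nu_1,\dots,\nu_N,\nu_N),\qquad S\in\mathrm{Sp}(2N,\mathbb R).
\end{equation}
We order the symplectic eigenvalues as $\nu_1\ge\dots\ge\nu_N\ge1$. Purity and von Neumann entropy are
\begin{equation}
\mu=\prod_{i}\frac1{\nu_i},\qquad
S_{\rm vN}=\sum_i\Big(\frac{\nu_i+1}2\ln\frac{\nu_i+1}2-\frac{\nu_i-1}2\ln\frac{\nu_i-1}2\Big).
\end{equation}
As in \cite{Sohr}, the energy of a state is $\eps(\Sigma)=\frac12\tr\Sigma$. It equals $N$ plus twice the mean photon number.

If the modes are shared by two parties, $N=m+n$ with $1\le m\le n$, we write
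\begin{equation}
\Sigma=\begin{pmatrix}\Sigma_1&Z\\Z^T&\Sigma_2\end{pmatrix},\qquad J=J_1\oplus J_2 .
\end{equation}
A state is separable if and only if $\Sigma\ge\gamma_1\oplus\gamma_2$ for covariance matrices $\gamma_1,\gamma_2$ of states of the two parties \cite{WW}. It has a positive partial transpose if and only if $\Sigma+\ii(J_1\oplus-J_2)\ge0$ \cite{Simon,WW}. It is not steerable by Gaussian measurements in either direction if and only if \cite{WJD}
\begin{equation}
\Sigma+\ii(J_1\oplus0)\ge0\qquad\text{and}\qquad\Sigma+\ii(0\oplus J_2)\ge0 .
\label{eq:NS}
\end{equation}
These three classes of states are denoted by $\Sep\subset\PPT\subset\NS$.

We put $x_+=\max(x,0)$ and $d_N=N(N+1)/2$. For functions of $E$, $f\sim g$ means that $f/g\to1$ as $E\to\infty$, and $f\asymp g$ means that $f/g$ eventually stays between two positive constants. The letters $c$ and $C$ denote finite positive constants. They may depend on the mode numbers, the measure and the class of states, and may change from line to line.

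\section{Hilbert-Schmidt measure at finite energy}\label{sec:HS}

\subsection{Volume element}

A convenient reference is the Fisher-Rao measure
\begin{equation}
\dd V_{FR}=(\det\Sigma)^{-(2N+1)/2}\,\dd\Sigma
\end{equation}
on all positive matrices, where $\dd\Sigma$ is the Lebesgue measure. It is invariant under congruence, scaling and inversion. With the Haar measure $\dd S$ of the symplectic group it takes the form \cite{LS,Sohr,LSZ}
\begin{equation}
\dd V_{FR}=c\prod_i\nu_i^{1-2N}\prod_{i<j}(\nu_i^2-\nu_j^2)^2\,\dd\nu\,\dd S .
\label{eq:polar}
\end{equation}
Up to constant factors, which we omit, all measures in this article can be written as $\dd V_X=w_X(\nu)\,\dd V_{FR}$. The Hilbert-Schmidt volume element of \cite{LS} corresponds to
\begin{equation}
w_{HS}=\mu^{N(2N+1)/2}=(\det\Sigma)^{-N(2N+1)/4}.
\label{eq:wHS}
\end{equation}
We write $V_X(\mathcal A,E)$ for the volume of $\{\Sigma\in\mathcal A:\eps(\Sigma)\le E\}$, and $V_X(E)$ if $\mathcal A$ is the set of all states. For $E>N$ the ensemble of interest is
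\begin{equation}
\mathrm{Pr}_{X,E}(\mathcal A)=V_X(\mathcal A,E)/V_X(E).
\end{equation}

\subsection{Distribution of symplectic eigenvalues}

In a study of disordered bosons, Lueck, Sommers and Zirnbauer \cite[Sec.~III]{LSZ} proved that, for all $\nu_i>0$,
\begin{equation}
\int e^{-\eps(S^TDS)}\,\dd S=c\,\frac{e^{-\sum_i\nu_i}}{\prod_{i\le j}(\nu_i+\nu_j)} .
\end{equation}
Replacing $D$ by $\tau D$ and inverting the Laplace transform in $\tau$ gives the part of an orbit that lies below the energy $E$:
\begin{equation}
\int_{\eps(S^TDS)\le E}\dd S=c\,\frac{(E-\sum_i\nu_i)_+^{d_N}}{\prod_{i\le j}(\nu_i+\nu_j)} .
\label{eq:orbit}
\end{equation}
Together with (\ref{eq:polar}) this yields, for every $N$ and $E$,
\begin{equation}
V_X(E)=c\int w_X(\nu)\Big(E-\sum_i\nu_i\Big)_+^{d_N}\prod_i\nu_i^{-2N}\prod_{i<j}(\nu_i-\nu_j)^2(\nu_i+\nu_j)\,\dd\nu .
\label{eq:master}
\end{equation}
The normalized integrand is the joint density of the symplectic eigenvalues.

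For the Hilbert-Schmidt measure put $\lambda=N(N+\frac52)$ and consider the two probability densities
\begin{equation}
P^{(\theta)}(\nu)\propto\prod_i\nu_i^{\theta-1-\lambda}\prod_{i<j}(\nu_i^\theta-\nu_j^\theta)(\nu_i^2-\nu_j^2),\qquad\theta=1,2 .
\label{eq:Ptheta}
\end{equation}
They are biorthogonal ensembles in the sense of \cite{MB}, and their normalization is computed in Appendix \ref{app:purity}. The factor $(1-\sum_i\nu_i/E)_+^{d_N}$ increases to one as $E\to\infty$. By monotone convergence
\begin{equation}
V_{HS}(E)\sim cE^{d_N},
\label{eq:VHS}
\end{equation}
and the distribution of the symplectic eigenvalues converges in total variation to $P^{(1)}$.

The distribution of \cite{LS} is $P^{(2)}$. It results if $S$ is restricted to a set that does not depend on $\nu$. An energy bound is not of this kind, and the denominator of (\ref{eq:orbit}) remains when the bound is removed.

\subsection{Distribution of purity and entropy}

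For both densities (\ref{eq:Ptheta}) and all $N$, the moments of the purity are (see Appendix \ref{app:purity})
\begin{equation}
\langle\mu^s\rangle=\prod_{j,k=0}^{N-1}\frac{\kappa_{jk}}{\kappa_{jk}+s},\qquad\kappa_{jk}=\lambda-\theta(j+1)-2k,\qquad s\ge0 .
\label{eq:moments}
\end{equation}
Thus $-\ln\mu$ is distributed like a sum of $N^2$ independent exponential variables with rates $\kappa_{jk}$. For one and two modes the mean purity at high energy is $5/7$ and $5/9$, while $P^{(2)}$ gives $3/5$ and $175/384$.

For many modes the difference disappears. Under either density, as $N\to\infty$,
\begin{equation}
\mu\to\frac1e,\qquad S_{\rm vN}-\frac12\ln(2N)\to\frac14\qquad\text{in probability}.
\label{eq:largeN}
\end{equation}
The decrease of the purity with $N$ observed in \cite{LS} therefore levels off at a positive value, whereas the entropy is unbounded.

\section{Bures measure for multi mode Gaussian states}\label{sec:Bures}

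\subsection{Volume element}

For $\nu_N>1$ the Bures line element is \cite{Monras,Banchi}
\begin{equation}
\dd s_B^2=\tfrac18\tr\big(\dd\Sigma\,\mathcal L_\Sigma^{-1}(\dd\Sigma)\big),\qquad\mathcal L_\Sigma(Y)=\Sigma Y\Sigma+JYJ,
\end{equation}
where $\mathcal L_\Sigma$ acts on symmetric matrices. The volume element is therefore proportional to $(\det\mathcal L_\Sigma)^{-1/2}\dd\Sigma$. The spectrum of $\mathcal L_D$ is known, see also \cite{Kerskens}, and leads to (Appendix \ref{app:Bures})
\begin{equation}
w_B=\prod_iq(\nu_i)\prod_{i<j}\frac1{1-\nu_i^{-2}\nu_j^{-2}},\qquad q(\nu)=\frac{\nu^3}{(\nu^2+1)\sqrt{\nu^2-1}} .
\label{eq:wB}
\end{equation}
For $N=1$ this agrees with \cite{LS}.

Suppose first that the group integral is dropped, as in \cite{LS}. The remaining density of $\nu$ is locally integrable, by the bound (\ref{eq:PBbound}) below. For fixed distinct $\nu_2,\dots,\nu_N$ it behaves like $\nu_1^{2N-3}$ at large $\nu_1$, so it is not normalizable for any $N$. If one imposes $\nu_1\le\nu_{\max}$ and lets $\nu_{\max}\to\infty$, the probability of every bounded set tends to zero. With this prescription the mean purity is zero and the mean entropy is infinite for all $N$. This settles the question raised in \cite{LS}.

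\subsection{Distribution of symplectic eigenvalues}

An energy bound leads to a different picture. For integers $l\ge0$ define
\begin{equation}
\Lambda_l(E)=E^{\lfloor l(l-1)/6\rfloor}\times
\begin{cases}\ln E,&l\equiv2\pmod3,\\1,&\text{otherwise}.\end{cases}
\label{eq:Lambda}
\end{equation}
It is shown in Appendix \ref{app:Bures} that
\begin{equation}
V_X(E)\sim c\,E^{d_N}\Lambda_N(E),\qquad X=B,\ FR .
\label{eq:VB}
\end{equation}
Moreover, let $k=\lfloor N/3\rfloor$. As $E\to\infty$, the symplectic eigenvalues of the Bures ensemble split into the following groups, which become independent.
\begin{enumerate}
\item The $k$ largest eigenvalues are of order $E$. The ratios $x_i=\nu_i/E$ have the limiting density
\begin{equation}
c\,\Big(1-\sum_{i\le k}x_i\Big)_+^{d_N}\prod_{i\le k}x_i^{N-3k}\prod_{i<j\le k}(x_i-x_j)^2(x_i+x_j).
\label{eq:hot}
\end{equation}
\item If $N\equiv2\pmod3$, there is one intermediate eigenvalue, and $u=\ln\nu_{k+1}/\ln E$ becomes uniformly distributed on $[0,1]$.
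\item All other eigenvalues stay of order one. With products taken over these eigenvalues only, their limiting density is
\begin{equation}
c\prod_iq(\nu_i)\nu_i^{-2N}\prod_{i<j}\frac{(\nu_i-\nu_j)^2(\nu_i+\nu_j)}{1-\nu_i^{-2}\nu_j^{-2}} .
\label{eq:cold}
\end{equation}
\end{enumerate}
Since $S_{\rm vN}-\sum_i\ln\nu_i$ is bounded, $S_{\rm vN}/\ln E$ converges in distribution to $k$, or to $k+u$ if $N\equiv2\pmod 3$. A single mode does not become infinitely mixed at all. By (\ref{eq:cold}) its mean purity tends to $\frac2\pi\ln(1+\sqrt2)$.

\section{Probability of separability}\label{sec:sep}

\subsection{Arbitrary numbers of modes}

Entanglement is not determined by the symplectic eigenvalues, so (\ref{eq:master}) does not give the volume of the separable states. Our main result is the following. \emph{Let $1\le m\le n$, and let $\mathcal A$ be any of the classes $\Sep$, $\PPT$, $\NS$ of states of $m+n$ modes. Then, as $E\to\infty$,}
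\begin{align}
\mathrm{Pr}_{HS,E}(\mathcal A)&\sim c\,E^{-mn},\label{eq:mainHS}\\
\mathrm{Pr}_{X,E}(\mathcal A)&\sim c\,\frac{\Lambda_{n-m}(E)}{\Lambda_{n+m}(E)},\qquad X=B,\ FR,\label{eq:mainB}
\end{align}
\emph{with constants $0<c<\infty$ that depend only on $m$, $n$, the class and the measure.}

The power of $1/E$ in (\ref{eq:mainB}) differs from $m(2n-1)/3$ by at most $1/3$. The first cases are:
\begin{center}
\begin{tabular}{l|cccccc}
$(m,n)$&$(1,1)$&$(1,2)$&$(1,3)$&$(2,2)$&$(2,3)$&$(3,3)$\\\hline
Hilbert-Schmidt\ &$E^{-1}$&$E^{-2}$&$E^{-3}$&$E^{-4}$&$E^{-6}$&$E^{-9}$\\
Bures&\ $1/\ln E$\ &\ $E^{-1}$\ &\ $E^{-2}\ln E$\ &\ $E^{-2}$\ &\ $E^{-3}/\ln E$\ &\ $E^{-5}$
\end{tabular}
\end{center}

The proof starts from the fact that any $\Sigma$ obeying (\ref{eq:NS}) becomes separable when it is multiplied by two. The three classes therefore have volumes of the same order. Condition (\ref{eq:NS}) involves only the two Schur complements of $\Sigma$, and the remaining variables can be integrated out exactly (Appendix \ref{app:Schur}). This leads to (\ref{eq:mainHS}) in Appendix \ref{app:HSsep}. For the Bures measure several scales of squeezing and temperature compete. In Appendix \ref{app:Bsep} the competition is reduced to a quadratic optimization over integers, whose solution gives (\ref{eq:mainB}).

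We note three consequences.

First, all these probabilities tend to zero. With probability tending to one, a state of high energy is entangled across every bipartition of its modes, and even steerable in at least one direction.

Second, the proof of (\ref{eq:mainHS}) applies to every Borel subset of $\NS$ of positive volume that is invariant under local symplectic transformations. For $m\ge2$ the bound entangled states $\PPT\setminus\Sep$ form such a set. Indeed, take the example of \cite{WW}, append vacuum modes and add a small multiple of the identity. As $\Sep$ is closed, this gives an interior point. Hence the Hilbert-Schmidt fraction of PPT states that are entangled has a limit strictly between zero and one.

Third, the orders of magnitude do not depend on the shape of the cutoff. All volumes change only by bounded factors when $E$ is multiplied by a constant. So (\ref{eq:mainHS}) and (\ref{eq:mainB}) hold with $\asymp$ for any cutoff region between $\{\eps\le cE\}$ and $\{\eps\le CE\}$. This covers all positive definite quadratic Hamiltonians, and boxes of fixed shape for the entries of $\Sigma$ as used in \cite{Slater}.

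\subsection{Two modes}

For $m=n=1$ the constants can be evaluated (see Appendix \ref{app:two}):
\begin{align}
\lim_{E\to\infty}E\;\mathrm{Pr}_{HS,E}(\Sep)&=\frac{105\pi-326}{8}\approx0.483,\label{eq:cHS}\\
\lim_{E\to\infty}\ln E\;\mathrm{Pr}_{B,E}(\Sep)&=\frac{3\ln2-\sqrt2\ln(1+\sqrt2)}{2-\sqrt2}-1\approx0.422 .\label{eq:cB}
\end{align}
In \cite{Slater} it was inferred from samples in finite boxes that essentially all two mode states are separable, and \cite{LS} mentions this as a possible consequence of infinite mixedness. The opposite holds when the boxes are scaled to infinity, for the Bures as well as the Fisher-Rao measure. The purity does tend to zero, but only one of the two symplectic eigenvalues diverges.

\section{Summary and Outlook}\label{sec:sum}

An energy bound turns the Hilbert-Schmidt and Bures measures on mixed Gaussian states into probability measures with the explicit spectral distribution (\ref{eq:master}). At high energy, Hilbert-Schmidt states keep a finite entropy, while in the Bures ensemble about a third of the normal modes become hot. In both ensembles typical states are entangled, and (\ref{eq:mainHS}) and (\ref{eq:mainB}) give the exact rate at which the separable fraction vanishes for any bipartition.

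We have evaluated the prefactors only for two modes. The energy asymptotics are taken at fixed $N$, and the limit of many modes at fixed energy per mode is not treated here. It would also be of interest to find the exponents for full separability among three or more parties.

\appendix

\section{Purity and entropy for the Hilbert-Schmidt measure}\label{app:purity}

All $\kappa_{jk}$ are positive, since $\kappa_{jk}\ge N^2-\frac32N+2$. The last product in (\ref{eq:Ptheta}) is a product of two Vandermonde determinants. By Andr\'eief's identity and Cauchy's determinant \cite{Forrester}, the integral of $\mu^s$ times the right hand side of (\ref{eq:Ptheta}) over ordered $\nu$ is
\begin{equation}
\det\Big[\frac1{\kappa_{jk}+s}\Big]_{j,k=0}^{N-1}=\frac{(2\theta)^{N(N-1)/2}\prod_{j=0}^{N-1}(j!)^2}{\prod_{j,k}(\kappa_{jk}+s)} .
\label{eq:Cauchy}
\end{equation}
This proves normalizability and (\ref{eq:moments}).

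For (\ref{eq:largeN}) put $y_i=\ln\nu_i$, and let $\bar\kappa=N^2+O(N)$ be the average of the $\kappa_{jk}$. In these variables the right hand side of (\ref{eq:Ptheta}), including the Jacobian, becomes
\[
(2\theta)^{N(N-1)/2}R(y)\prod_ie^{-\bar\kappa y_i}\prod_{i<j}y_{ij}^2,\qquad
R=\prod_{i<j}\frac{\sinh(\theta y_{ij}/2)}{\theta y_{ij}/2}\,\frac{\sinh y_{ij}}{y_{ij}},
\]
where $y_{ij}=y_i-y_j$. The two products after $R$ are the weight of the Laguerre unitary ensemble, whose integral over ordered $y$ is $\bar\kappa^{-N^2}\prod_j(j!)^2$.

We use the following standard facts about that ensemble \cite{Forrester}, with limits understood in probability. The sum $\sum_iy_i$ is Gamma distributed with shape $N^2$ and rate $\bar\kappa$, so it is $1+O(1/N)$. The largest of the numbers $z_i=Ny_i$ tends to $4$. Their empirical distribution tends to the Marchenko-Pastur law, which has moments $\Gamma(2s+1)/[\Gamma(s+1)\Gamma(s+2)]$. In particular its variance is $1$ and its mean of $z\ln z$ is $\frac12$.

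In the Laguerre ensemble it follows that
\[
\ln R=\frac{\theta^2+4}{24}\sum_{i<j}y_{ij}^2+O(N^{-2})\to\frac{\theta^2+4}{24}.
\]
By (\ref{eq:Cauchy}) the Laguerre mean of $R$ is $\langle R\rangle=\prod_{j,k}\bar\kappa/\kappa_{jk}$. The differences $\kappa_{jk}-\bar\kappa$ are $O(N)$ and sum to zero, and their squares sum to $(\theta^2+4)N^2(N^2-1)/12$. Hence $\ln\langle R\rangle$ also tends to $(\theta^2+4)/24$. The ratio $R/\langle R\rangle$ of the two probability densities thus tends to one in probability. By Scheff\'e's lemma their total variation distance tends to zero.

It therefore suffices to prove (\ref{eq:largeN}) in the Laguerre ensemble. There $\mu=e^{-\sum_iy_i}\to1/e$, and
\[
S_{\rm vN}=\sum_i\frac{y_i}2\Big(1-\ln\frac{y_i}2\Big)+O\Big(\frac{\ln N}N\Big)
=\frac{1+\ln(2N)}2\sum_iy_i-\frac1{2N}\sum_iz_i\ln z_i+o(1),
\]
which equals $\frac12\ln(2N)+\frac14+o(1)$.

\section{Volume and spectrum for the Bures measure}\label{app:Bures}

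From $S^TJS=J$ one has $\mathcal L_\Sigma(Y)=S^T\mathcal L_D(SYS^T)S$. Since $\det S=1$, this gives $\det\mathcal L_\Sigma=\det\mathcal L_D$. The map $\mathcal L_D$ acts separately on the $2\times2$ blocks $Y_{ij}$, $i\le j$. In terms of Pauli matrices, it has the eigenvalue $\nu_i\nu_j-1$ on $1$ and $\ii\sigma_y$, and the eigenvalue $\nu_i\nu_j+1$ on $\sigma_x$ and $\sigma_z$. For $i=j$ the antisymmetric matrix $\ii\sigma_y$ is absent. Therefore
\[
\det\mathcal L_\Sigma=\prod_i(\nu_i^2-1)(\nu_i^2+1)^2\prod_{i<j}(\nu_i^2\nu_j^2-1)^2,
\]
which gives (\ref{eq:wB}). Note that $w_B\ge2^{-N}$.

For $i<j$ we have $0\le1-\nu_j^2/\nu_i^2\le1-\nu_i^{-2}\nu_j^{-2}$. This implies
\begin{equation}
w_B\prod_i\nu_i^{1-2N}\prod_{i<j}(\nu_i^2-\nu_j^2)^2\le\prod_iq(\nu_i)\,\nu_i^{2N+1-4i}.
\label{eq:PBbound}
\end{equation}
The integrand of (\ref{eq:master}) is $(E-\sum_i\nu_i)_+^{d_N}f(\nu)$, where
\begin{equation}
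f=\prod_iq(\nu_i)\nu_i^{N-3i}\prod_{i<j}\psi_{ij},\qquad
\psi_{ij}=\frac{(1-\nu_j/\nu_i)(1-\nu_j^2/\nu_i^2)}{1-\nu_i^{-2}\nu_j^{-2}}\le1-\frac1{\nu_i}.
\label{eq:f}
\end{equation}
As $q(\nu)\le(1-\nu^{-2})^{-1/2}$, we get $q(\nu_i)\psi_{iN}\le1$ for $i<N$, and so
\begin{equation}
f\le q(\nu_N)\prod_i\nu_i^{N-3i}.
\label{eq:fbound}
\end{equation}

The exponent $N-3i$ is nonnegative for $i\le k=\lfloor N/3\rfloor$. It equals $-1$ if $N=3k+2$ and $i=k+1$. In all other cases, which include $i=N$, it is at most $-2$. Substitute $\nu_i=Ex_i$ in the first case and $\nu_{k+1}=E^u$ in the second, where $x_i,u\in[0,1]$. This produces a factor $E^{d_N+g_N(k)}$ in (\ref{eq:master}), and a further factor $\ln E$ if $N=3k+2$. Here
\begin{equation}
g_l(k)=lk-\frac{k(3k+1)}2,\qquad g_l(k)-g_l(k-1)=l+1-3k .
\label{eq:g}
\end{equation}
The maximum of $g_l$ over the integers is attained at $\lfloor l/3\rfloor$. If $l\equiv2\pmod3$ it is also attained at $\lfloor l/3\rfloor+1$, and there are no other maximizers. Checking the three residues of $l$ shows that the maximum equals $\lfloor l(l-1)/6\rfloor$. The extracted factor is thus $E^{d_N}\Lambda_N(E)$.

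By (\ref{eq:fbound}) the remaining integrand is bounded by an integrable function that does not depend on $E$. Almost everywhere, $\psi_{ij}\to1$ if $i$ and $j$ belong to different groups, $q(\nu_i)\to1$ for the diverging eigenvalues, and $\sum_i\nu_i/E\to\sum_{i\le k}x_i$. The integrand therefore converges to a multiple of the product of (\ref{eq:hot}) and (\ref{eq:cold}), with no dependence on $u$. Dominated convergence proves (\ref{eq:VB}) and the limit law for the Bures measure. Since $w_{FR}=1\le2^Nw_B$, the same argument proves (\ref{eq:VB}) for the Fisher-Rao measure.

\section{Schur complements as coordinates}\label{app:Schur}

Let $\mathcal U$ be the set of all $\Sigma>0$ that obey (\ref{eq:NS}), whether or not they are states. Define
\[
\gamma_1=\Sigma_1-Z\Sigma_2^{-1}Z^T,\qquad\gamma_2=\Sigma_2-Z^T\Sigma_1^{-1}Z .
\]
Such Schur complements are a standard tool for Gaussian correlations \cite{WJD,LSA}. We have $\Sigma\in\mathcal U$ if and only if $\gamma_1$ and $\gamma_2$ are covariance matrices of states. Adding the inequalities $\Sigma\ge\gamma_1\oplus0$ and $\Sigma\ge0\oplus\gamma_2$ gives $2\Sigma\ge\gamma_1\oplus\gamma_2$. Hence
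\begin{equation}
2\,\mathcal U\subset\Sep\subset\PPT\subset\NS\subset\mathcal U .
\label{eq:sandwich}
\end{equation}

The diagonal blocks of $H=\Sigma^{-1}$ are $H_1=\gamma_1^{-1}$ and $H_2=\gamma_2^{-1}$. Write its off-diagonal block as $H_1^{1/2}KH_2^{1/2}$, where $K$ ranges over the real $2m\times2n$ matrices with $\|K\|<1$. Then
\[
\dd H=(\det H_1)^{n}(\det H_2)^{m}\,\dd H_1\dd H_2\dd K,\qquad\det H=\det H_1\det H_2\det(1-KK^T).
\]
By invariance under inversion,
\[
\dd V_{FR}(\Sigma)=\dd V_{FR}(\gamma_1)\,\dd V_{FR}(\gamma_2)\,\det(1-KK^T)^{-N-1/2}\,\dd K,
\]
where the measures on the right are those of $m$ and $n$ modes.

Next put $M=(1-KK^T)^{-1/2}K$, a substitution familiar from the matrix $t$ distribution \cite{Dickey}. It keeps the singular vectors and maps each singular value $\xi$ to $\xi/\sqrt{1-\xi^2}$, so $M$ ranges over all real $2m\times2n$ matrices. The radial part of the Lebesgue measure is
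\begin{equation}
\prod_{i<j}|\xi_i^2-\xi_j^2|\prod_{i=1}^{2m}\xi_i^{2n-2m}\dd\xi_i .
\label{eq:svd}
\end{equation}
Under the substitution it acquires each factor $(1-\xi_i^2)^{-1}$ to the power $(2m-1)+(n-m)+\frac32=N+\frac12$. Therefore
\begin{equation}
\dd V_{FR}(\Sigma)=\dd V_{FR}(\gamma_1)\,\dd V_{FR}(\gamma_2)\,\dd M .
\label{eq:factor}
\end{equation}
Block inversion of $H$ gives $\Sigma_1=\gamma_1^{1/2}(1+MM^T)\gamma_1^{1/2}$ and $\Sigma_2=\gamma_2^{1/2}(1+M^TM)\gamma_2^{1/2}$. Thus
\begin{align}
\det\Sigma&=\det\gamma_1\det\gamma_2\det(1+MM^T),\label{eq:det}\\
\eps(\Sigma)&=\eps(\gamma_1)+\eps(\gamma_2)+\tfrac12\sum_{i,j}(a_i+b_j)M_{ij}^2 .\label{eq:energy}
\end{align}
Here $a_1\le\dots\le a_{2m}$ and $b_1\le\dots\le b_{2n}$ are the ordinary eigenvalues of $\gamma_1$ and $\gamma_2$, and $M_{ij}$ refers to the corresponding eigenbases. The energy bound confines $M$ to an ellipsoid of dimension $4mn$. We obtain the exact formula
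\begin{equation}
F(E):=V_{FR}(\mathcal U,E)=c\iint\frac{\big(E-\eps(\gamma_1)-\eps(\gamma_2)\big)_+^{2mn}}{\prod_{i,j}\sqrt{a_i+b_j}}\,\dd V_{FR}(\gamma_1)\,\dd V_{FR}(\gamma_2),
\label{eq:F}
\end{equation}
in which $\gamma_1$ and $\gamma_2$ range over all states of $m$ and $n$ modes.

\section{Separability for the Hilbert-Schmidt measure}\label{app:HSsep}

Let $\mathcal A\subset\NS$ be a Borel set of positive volume that is invariant under local symplectic transformations $S_1\oplus S_2$. Integrate the Hilbert-Schmidt density, restricted to $\mathcal A$, over the block $Z$. The map $Z\mapsto S_1^TZS_2$ has unit Jacobian, so the result depends only on the symplectic eigenvalues of $\Sigma_1$ and $\Sigma_2$. Let $\eps_0$ be the sum of all these eigenvalues. Applying (\ref{eq:polar}) and (\ref{eq:orbit}) to both blocks and convolving the two energy distributions gives
\[
V_{HS}(\mathcal A,E)=\int(E-\eps_0)_+^{d_m+d_n}\,\rho(\dd\eps_0),
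\]
with a nonzero positive measure $\rho$ that does not depend on $E$. Hence $E^{-d_m-d_n}V_{HS}(\mathcal A,E)$ is nondecreasing and eventually positive.

It is also bounded. Use $\mathcal A\subset\mathcal U$, (\ref{eq:wHS}) and (\ref{eq:factor})--(\ref{eq:energy}), and relax the energy bound to $\eps(\gamma_1),\eps(\gamma_2)\le E$. Since $\det\gamma_1,\det\gamma_2\ge1$, their weights are at most the Hilbert-Schmidt weights for $m$ and $n$ modes. Indicating the mode number by a superscript, we get
\[
V_{HS}(\mathcal A,E)\le V_{HS}^{(m)}(E)\,V_{HS}^{(n)}(E)\int\det(1+MM^T)^{-N(2N+1)/4}\,\dd M .
\]
The last integral is finite, because the density in (\ref{eq:svd}) is at most $\prod_i(1+\xi_i^2)^{N-1}$ and $N(2N+1)/4-(N-1)>\frac12$. By (\ref{eq:VHS}) the right hand side is $O(E^{d_m+d_n})$.

Consequently $V_{HS}(\mathcal A,E)\sim cE^{d_m+d_n}$. As $d_N-d_m-d_n=mn$, this proves (\ref{eq:mainHS}).

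\section{Separability for the Bures and Fisher-Rao measures}\label{app:Bsep}

\subsection{Comparison of the measures}

We first show that for $X=B,FR$ and $\mathcal A=\Sep,\PPT,\NS$,
\begin{equation}
cF(E/2)\le V_X(\mathcal A,E)\le CF(2^NE).
\label{eq:compare}
\end{equation}
The lower bound follows from (\ref{eq:sandwich}), the scale invariance of $V_{FR}$ and $w_B\ge2^{-N}$. For $X=FR$ the upper bound follows from $\mathcal A\subset\mathcal U$.

The weight $w_B$ is unbounded, so the upper bound for $X=B$ needs an argument. Keep $S$ fixed in the Williamson decomposition and apply the injective map
\[
\nu_i\mapsto\nu_i'=2^{N-i}\Big(\nu_i+\sqrt{\nu_i^2-1}\Big).
\]
It satisfies $\nu_i\le\nu_i'\le2^N\nu_i$, $\nu_i'\ge2\nu_{i+1}'$ and $q(\nu_i)\,\dd\nu_i/\nu_i\le\dd\nu_i'/\nu_i'$. The right hand side of (\ref{eq:PBbound}) therefore obeys
\[
\prod_iq(\nu_i)\nu_i^{2N+1-4i}\dd\nu_i\le C\prod_i(\nu_i')^{2N+1-4i}\dd\nu_i'
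\le C\prod_i(\nu_i')^{1-2N}\prod_{i<j}(\nu_i'^2-\nu_j'^2)^2\,\dd\nu',
\]
and the last expression is the Fisher-Rao density (\ref{eq:polar}). The new matrix satisfies $\Sigma\le\Sigma'\le2^N\Sigma$. If $\Sigma\in\mathcal A$ and $\eps(\Sigma)\le E$, then $\Sigma'\in\mathcal U$ and $\eps(\Sigma')\le2^NE$. This proves (\ref{eq:compare}).

\subsection{The uncertainty relation in a random basis}

Write $\gamma_1=O^TaO$ with $a=\diag(a_1,\dots,a_{2m})$ and $O\in\mathrm O(2m)$. Then
\begin{equation}
\dd V_{FR}(\gamma_1)=c\prod_{i<j}\frac{a_j-a_i}{\sqrt{a_ia_j}}\prod_i\frac{\dd a_i}{a_i}\,\dd O .
\label{eq:eig}
\end{equation}
Let $\Pi(a)$ be the Haar probability that $O^TaO$ is a state. It is nondecreasing in each $a_i$. Put $\eta_{ij}=\min(1,\sqrt{a_ia_j})$. We claim that $\Pi(a)=0$ unless
\begin{equation}
a_ia_{2m+1-i}\ge1\quad\text{for all }i,
\label{eq:pair}
\end{equation}
and that under this condition
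\begin{equation}
\Pi(a)\le C\prod_{i<j}\eta_{ij},\qquad\Pi(C_1a)\ge c\prod_{i<j}\eta_{ij},
\label{eq:Pi}
\end{equation}
with constants that depend only on $m$.

The matrix $\omega=OJ_1O^T$ is orthogonal and antisymmetric, and $O^TaO$ is a state if and only if
\begin{equation}
\|a^{-1/2}\omega a^{-1/2}\|\le1 .
\label{eq:norm}
\end{equation}
Let $W_i$ be the span of the first $i$ coordinate vectors. By counting dimensions, there are unit vectors $v\in W_i$ and $v'\in W_{2m+1-i}$ with $v=\omega v'$. Then (\ref{eq:norm}) gives
\[
1=(v^T\omega v')^2\le(v^Tav)(v'^Tav')\le a_ia_{2m+1-i},
\]
which is (\ref{eq:pair}).

To prove (\ref{eq:Pi}) we smooth the distribution of $\omega$. Let $\mathcal Q(t)$ be the box of antisymmetric matrices with $|\omega_{ij}|\le t\eta_{ij}$. Let $T$ be independent of $O$ and uniformly distributed on the lower triangular matrices with $\|T-1\|<\frac12$. Since $\eta_{ij}$ is nondecreasing in both indices, congruence by $T$ or by $T^{-1}$, as in $\omega\mapsto T\omega T^T$, maps $\mathcal Q(t)$ into $\mathcal Q(C_0t)$ with $C_0=16m^2$.

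The Gram-Schmidt decomposition is a diffeomorphism. So $G=TO$ takes values in a relatively compact neighborhood of $\mathrm O(2m)$ in $\mathrm{GL}(2m,\mathbb R)$, on which its density is bounded above and away from zero. The map
\[
G\mapsto\omega'=GJ_1G^T=T\omega T^T
\]
is a submersion into the antisymmetric matrices. Indeed, its differential is $Y\mapsto Y\omega'+\omega'Y^T$, where $Y=\dd G\,G^{-1}$, and this is onto because $\omega'$ is invertible. By the coarea formula, $\omega'$ has a bounded Lebesgue density. The density does not depend on $a$, and it is bounded away from zero near every orthogonal antisymmetric matrix.

If (\ref{eq:norm}) holds, then $\omega\in\mathcal Q(1)$ and so $\omega'\in\mathcal Q(C_0)$. This box has volume $C\prod_{i<j}\eta_{ij}$, which gives the upper bound in (\ref{eq:Pi}).

For the lower bound let $\omega^0$ be an antisymmetric matrix with entries $\pm1$ on the antidiagonal and zeros elsewhere. By (\ref{eq:pair}), $\omega^0\in\mathcal Q(1)$. For a small fixed $t_0\le1$, the event $\omega'\in\omega^0+\mathcal Q(t_0)$ has probability at least $c\prod_{i<j}\eta_{ij}$. On this event $\omega\in\mathcal Q(2C_0)$. Then (\ref{eq:norm}) holds with $C_1a$ in place of $a$, for any $C_1\ge4mC_0$. This proves (\ref{eq:Pi}). The same statements hold for $\gamma_2$, and we choose one $C_1$ for both.

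\subsection{Reduction to a piecewise linear problem}

For $x\in\mathbb R^{2m}$ and $y\in\mathbb R^{2n}$ define
\[
\chi(x)=\frac12\sum_{i<j}\big(|x_i-x_j|+\min(0,x_i+x_j)\big),\qquad
\varphi(x,y)=\chi(x)+\chi(y)-\frac12\sum_{i,j}\max(x_i,y_j).
\]
Let $\mathcal P$ be the polytope of all $(x,y)\in[-1,1]^{2N}$ such that $x$ and $y$ are nondecreasing, $x_i+x_{2m+1-i}\ge0$ and $y_j+y_{2n+1-j}\ge0$. With $\Phi=2mn+\varphi$ put
\[
I(L)=e^{2mnL}\int_{L\mathcal P}e^{\varphi}\,\dd x\,\dd y=L^{2N}\int_{\mathcal P}e^{L\Phi}\,\dd x\,\dd y .
\]
Inserting (\ref{eq:eig}) into (\ref{eq:F}) and integrating over the eigenvectors, we obtain for large $E$
\begin{equation}
c\,I(\ln E-C)\le F(E)\le C\,I(\ln2E).
\label{eq:FI}
\end{equation}

For the upper bound substitute $a_i=e^{x_i}$ and $b_j=e^{y_j}$. All eigenvalues are at most $2E$, so (\ref{eq:pair}) confines $(x,y)$ to $(\ln2E)\mathcal P$. Now use the first inequality of (\ref{eq:Pi}), $a_j-a_i\le a_j$ and $a_i+b_j\ge\max(a_i,b_j)$.

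For the lower bound keep only the points $a_i=C_12^ie^{x_i}$, $b_j=C_12^je^{y_j}$ with $(x,y)\in(\ln E-C)\mathcal P$. If $C$ is large enough, $\eps(\gamma_1)+\eps(\gamma_2)\le E/2$ at these points. Moreover $a_j-a_i\ge a_j/2$ for $i<j$, likewise for $b$, and $a_i+b_j$ is at most a constant times $e^{\max(x_i,y_j)}$. The monotonicity of $\Pi$ and the second inequality of (\ref{eq:Pi}) complete the proof of (\ref{eq:FI}).

Write $z=(x,y)$. The hyperplanes $z_i=0$ and $z_i=\pm z_j$ cut the cube $[-1,1]^{2N}$ into simplices whose vertices lie in $\{-1,0,1\}^{2N}$. The polytope $\mathcal P$ is a union of such simplices, and $\Phi$ is affine on each of them. Suppose that the maximum $\Phi_*$ of $\Phi$ on one simplex is attained at exactly $h+1$ vertices. In barycentric coordinates each of the other $2N-h$ vertices contributes a factor of order $1/L$ to the integral. The contribution of this simplex to $I(L)$ is therefore of the exact order
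\begin{equation}
L^he^{L\Phi_*}.
\label{eq:simplex}
\end{equation}

\subsection{The maximum}

Consider a point of $\mathcal P\cap\{-1,0,1\}^{2N}$. Let $x$ have $r$, $s$ and $t$ entries equal to $1$, $0$ and $-1$, respectively, and put $p=s+2t$. Primed letters refer to $y$. The inequalities defining $\mathcal P$ say that $t\le r$ and $t'\le r'$, that is
\[
\alpha:=2m-p\ge0,\qquad\beta:=2n-p'\ge0 .
\]
Counting pairs of entries gives
\[
2\chi(x)=rp-t(t-1),\qquad\sum_{i,j}\big(1-\max(x_i,y_j)\big)=(s+t)(s'+t')+tt'=\frac{pp'+ss'}2 .
\]
With $t=(p-s)/2$ and $r=2m-(p+s)/2$ this yields
\[
8\Phi=(8m+2)p+(8n+2)p'-3p^2-3p'^2+2pp'-2(s+s')-(s-s')^2 .
\]
In terms of $l=n-m$ and $\delta=\beta-\alpha$,
\begin{equation}
8(\Phi-d_N)=(4l-2)\delta-3\delta^2-4\alpha(1+\beta)-\big[2(s+s')+(s-s')^2\big].
\label{eq:Phi}
\end{equation}
Note that $s\equiv\alpha$ and $s'\equiv\beta\pmod2$. There are two cases, with $g_l$ as in (\ref{eq:g}).
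\begin{itemize}
\item If $\delta=2j$, the first two terms of (\ref{eq:Phi}) equal $8g_l(j)$. So $\Phi\le d_N+g_l(j)$, with equality exactly for $\alpha=s=s'=0$.
\item If $\delta=2j+1$, the first two terms equal $4g_l(j)+4g_l(j+1)+3$. Now $s+s'$ is odd, and the square bracket is at least $3$. So $\Phi\le d_N+\frac12[g_l(j)+g_l(j+1)]$, with equality exactly for $\alpha=s=0$, $s'=1$.
\end{itemize}

Let $k=\lfloor l/3\rfloor$, so that $0\le k\le n-1$. The point with $\alpha=s=s'=0$ and $\beta=2k$ belongs to $\mathcal P$. By the discussion after (\ref{eq:g}),
\[
\max_{\mathcal P}\Phi=d_N+\lfloor l(l-1)/6\rfloor .
\]
If $l\not\equiv2\pmod3$, this point is the only maximizing vertex, and $h=0$ in (\ref{eq:simplex}) for the simplices that contain it.

If $l\equiv2\pmod3$, there are exactly three maximizing vertices, with $\beta=2k$, $2k+1$ and $2k+2$. They differ only in the coordinate $y_{n-k}=-1,0,1$. They are collinear, so no simplex has all three as vertices. Their common line meets the cutting hyperplanes transversally only at these points, so $\Phi$ is maximal on the segment between the first two. A simplex of $\mathcal P$ containing the midpoint of that segment must then have two maximizing vertices. Thus the largest value of $h$ among the maximizing simplices is one.

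In both cases (\ref{eq:compare}), (\ref{eq:FI}) and (\ref{eq:simplex}) give
\begin{equation}
V_X(\mathcal A,E)\asymp E^{d_N}\Lambda_{n-m}(E).
\label{eq:order}
\end{equation}

\subsection{Existence of the constant}

We use a theorem of Comte, Lion and Rolin \cite{CLR}: the volume of the members of a globally subanalytic family of sets, where it is finite, is a polynomial in globally subanalytic functions of the parameters and their logarithms. Semialgebraic families are a special case.

The classes $\PPT$ and $\NS$ are semialgebraic, and so is $\Sep$, being the projection of a semialgebraic set. The Lebesgue densities $(\det\mathcal L_\Sigma)^{-1/2}$ and $(\det\Sigma)^{-(2N+1)/2}$ are semialgebraic functions. The theorem thus applies to $V_X(\mathcal A,E)$, which is the volume of the region under the graph of the density.

A globally subanalytic function of one variable has a convergent Puiseux expansion at infinity. If it is positive, its logarithm is a multiple of $\ln E$ plus such an expansion. For large $E$ the volume is therefore a polynomial in $\ln E$ whose coefficients are convergent Puiseux series. In particular it is asymptotic to $cE^{\zeta}(\ln E)^h$ for some $c$, $\zeta$ and $h$. The exponents are fixed by (\ref{eq:order}). Dividing by (\ref{eq:VB}) proves (\ref{eq:mainB}).

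\section{Constants for two modes}\label{app:two}

\subsection{Joint distribution of the invariants}

We recall the two mode volume element of \cite{Sohr} in a form adapted to our purpose. Let $a=\sqrt{\det\Sigma_1}$, $b=\sqrt{\det\Sigma_2}$ and $Z=\Sigma_1^{1/2}K\Sigma_2^{1/2}$, so that $\dd Z=a^2b^2\dd K$. After integration over an angle, $\dd\Sigma_1\propto a\,\dd a\,\dd\eps_1$ on $\eps_1=\eps(\Sigma_1)\ge a$, and likewise for $\Sigma_2$.

Write $K$ as the map $v\mapsto z_1v+z_2\bar v$ of the complex plane. Then $\det K=|z_1|^2-|z_2|^2$ and $\tr KK^T=2|z_1|^2+2|z_2|^2$. So $\dd K$ induces a uniform measure for these two quantities on $\tr KK^T\ge2|\det K|$. They are related to the symplectic eigenvalues by
\[
\nu_1^2+\nu_2^2=a^2+b^2+2ab\det K,\qquad\nu_1^2\nu_2^2=a^2b^2\big(1-\tr KK^T+(\det K)^2\big),
\]
with Jacobian $2a^3b^3$. The Lebesgue measure thus reduces to a multiple of
\[
\nu_1\nu_2(\nu_1^2-\nu_2^2)\,\dd\nu\,\dd a\,\dd b\,\dd\eps_1\,\dd\eps_2
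\]
on the range $\nu_1\nu_2\le ab(1-|\det K|)$. Put $\sigma=a+b$ and $\tau=|a-b|$, and integrate over $\eps_1+\eps_2\le E$. Up to a constant, the measure $V_X$ becomes
\begin{equation}
w_X\,\frac{\nu_1^2-\nu_2^2}{(\nu_1\nu_2)^4}\,(E-\sigma)_+^2\,\dd\nu\,\dd\sigma\,\dd\tau,\qquad\sigma\ge\nu_1+\nu_2,\quad0\le\tau\le\nu_1-\nu_2 .
\label{eq:two}
\end{equation}
We use this normalization for the rest of the appendix. Simon's separability criterion \cite{Simon}, $a^2+b^2-2\det Z\le1+\det\Sigma$, reads
\begin{equation}
\sigma^2+\tau^2\le(1+\nu_1^2)(1+\nu_2^2)=(\nu_1-\nu_2)^2+(1+\nu_1\nu_2)^2 .
\label{eq:disc}
\end{equation}

\subsection{Hilbert-Schmidt measure}

Since $1+\nu_1\nu_2\ge\nu_1+\nu_2$, the separable part of the strip in (\ref{eq:two}) has the area
\[
A=(\nu_1-\nu_2)\Big(\frac{1+\nu_1\nu_2}2-\nu_1-\nu_2\Big)+\frac{(1+\nu_1^2)(1+\nu_2^2)}2(\arctan\nu_1-\arctan\nu_2).
\]
By monotone convergence $E\,\mathrm{Pr}_{HS,E}(\Sep)\to3I_1/I_0$, where
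\[
I_0=\iint\frac{\nu_1^2-\nu_2^2}{(\nu_1\nu_2)^9}(\nu_1-\nu_2)\,\dd\nu,\qquad
I_1=\iint\frac{\nu_1^2-\nu_2^2}{(\nu_1\nu_2)^9}\,A\,\dd\nu .
\]
Both integrands are symmetric, so we take both integrals over $[1,\infty)^2$. Then $I_0=2(\frac1{40}-\frac1{42})=\frac1{420}$. The first term of $A$ contributes $\frac12(\frac1{420}+\frac1{210})-\frac1{144}=-\frac{17}{5040}$ to $I_1$.

For the second term, integration by parts gives
\[
\int_1^\infty\nu^{-k-1}\Big(\arctan\nu-\frac\pi4\Big)\dd\nu=\frac{j_k}k,\qquad j_k=\int_0^1\frac{x^k\,\dd x}{1+x^2},
\]
with $j_4=\frac\pi4-\frac23$, $j_6=\frac{13}{15}-\frac\pi4$ and $j_8=\frac\pi4-\frac{76}{105}$. The contribution to $I_1$ is
\[
\frac7{24}\Big(\frac{j_4}4+\frac{j_6}6\Big)-\frac5{12}\Big(\frac{j_6}6+\frac{j_8}8\Big)=\frac1{96}\Big(\pi-\frac{292}{105}\Big).
\]
Hence $3I_1/I_0=\frac{105\pi-292}8-\frac{17}4$, which is (\ref{eq:cHS}).

\subsection{Bures measure}

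Let $h(\nu)=\nu^{-4}q(\nu)$. Integrating (\ref{eq:two}) over $\sigma$ and $\tau$ gives $\frac13(E-\nu_1-\nu_2)_+^3f(\nu)$, with $f$ from (\ref{eq:f}). By Appendix \ref{app:Bures},
\[
V_B(E)\sim\frac13E^3\ln E\int_1^\infty h\,\dd\nu .
\]
For the separable states substitute $\nu_1=Ex$, $\tau=(\nu_1-\nu_2)u$ and $\sigma=\nu_1v$. The measure (\ref{eq:two}) becomes
\[
E^3\,q(\nu_1)\psi_{12}\,h(\nu_2)(1-xv)_+^2\,\dd x\,\dd u\,\dd v\,\dd\nu_2 .
\]
The factor $q(\nu_1)\psi_{12}$ is at most one and tends to one. By (\ref{eq:disc}) the domain is contained in $\{x,u\in[0,1],\ 1\le v\le2\nu_2\}$, on which $h(\nu_2)$ is integrable. The range of $v$ converges to $1\le v\le(1+\nu_2^2-u^2)^{1/2}$. Dominated convergence and $\int_0^\infty(1-xv)_+^2\dd x=1/(3v)$ give
\[
V_B(\Sep,E)\sim\frac13E^3\int_1^\infty h(\nu)\,\ell(\nu)\,\dd\nu,
\]
where
\[
\ell(\nu)=\frac12\int_0^1\ln(1+\nu^2-u^2)\,\dd u=\ln\nu-1+\int_0^1\frac{1+\nu^2}{1+\nu^2-u^2}\,\dd u .
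\]

With $t=\sqrt{\nu^2-1}$ one has $h\,\dd\nu=\dd t/[(1+t^2)(2+t^2)]$. Partial fractions and the formula $\int_0^\infty\ln(1+t^2)(r^2+t^2)^{-1}\dd t=\frac\pi r\ln(1+r)$ give
\[
\int h\,\dd\nu=\frac\pi2\Big(1-\frac1{\sqrt2}\Big),\qquad
\int h\ln\nu\,\dd\nu=\frac\pi2\Big(\ln2-\frac{\ln(1+\sqrt2)}{\sqrt2}\Big).
\]
The last term of $\ell$ contributes
\[
\frac\pi2\int_0^1\frac{1-(2-u^2)^{-1/2}}{1-u^2}\,\dd u
=\frac\pi2\lim_{u\to1}\Big(\operatorname{artanh}u-\operatorname{artanh}\frac u{\sqrt{2-u^2}}\Big)=\frac\pi4\ln2 .
\]
The ratio $\int h\ell\,\dd\nu\big/\int h\,\dd\nu$ is therefore the constant in (\ref{eq:cB}).

\end{document}
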